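\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newtheorem*{theorem}{Theorem}
\newtheorem{claim}{Claim}

\begin{document}

\title{Disproving the composition conjecture by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34C99; Secondary 30D05}
\keywords{Polynomial moment problem; Abel equation; composition of polynomials}

\begin{abstract}
We give an elementary proof of Pakovich's theorem producing counterexamples
to the composition conjecture for polynomial moments. One application of
Taylor's formula replaces the theorems of L\"uroth and Engstrom.
\end{abstract}

\maketitle

This note concerns the polynomial moment problem, which arises from the
center problem for the Abel equation \cite{bfy}: {\it given $a\neq b$ in
$\C$, decide for which polynomials $P,Q$ with $P(a)=P(b)$ and $Q(a)=Q(b)$
one has}
\[
m_i(P,Q,a,b):=\int_a^b P^i\,dQ=0\quad\text{\it for every } i\geq 1 .
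\]
The composition conjecture predicted that this happens only when
\[
P=\tilde P(W),\qquad Q=\tilde Q(W),\qquad \deg W>1 \tag{$*$}
\]
for some polynomials $\tilde P,\tilde Q,W$ with $W(a)=W(b)$. Since $(*)$
places $\C(P,Q)$ inside the proper subfield $\C(W)$ of $\C(z)$, it is
incompatible with $\C(P,Q)=\C(z)$.

Christopher \cite{c} confirmed the conjecture when $a,b$ are not critical
points of $P$. Pakovich \cite{p1} refuted it in general by the theorem
below, and the moment problem was later solved by Pakovich and Muzychuk
\cite{pm}, \cite{p2}.

\begin{theorem}[Pakovich]
Let $B,D$ be polynomials with $\C(B,D)=\C(z)$ such that $B(a)=B(b)$ and
$D(a)=D(b)$ for some $a\neq b$. Let $P$ be a nonconstant polynomial in
$\C(B)\cap\C(D)$, and put $Q=B+D$. Then $P(a)=P(b)$, $Q(a)=Q(b)$ and all
the moments $m_i(P,Q,a,b)$ vanish, but $\C(P,Q)=\C(z)$. In particular,
$(*)$ fails.
\end{theorem}

The difficulty is the equality $\C(P,Q)=\C(z)$. In \cite{p1} it is deduced
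from L\"uroth's theorem and from Engstrom's theorem \cite{en} on common
right factors; modern proofs of the latter use the monodromy at infinity
\cite[Lemma 2.8]{zm}, \cite[\S2]{p2}. We use neither theorem, and construct
no common factor. Instead we expand $D$ in the basis $1,z,z^2,\dots$ of
$\C(z)$ over $\C(P,Q)$ and compute one degree (Claim 2). The idea of
comparing degrees in a Taylor expansion is due to Gusi\'c \cite{gu}, in the
form corrected by Wyman and Zieve \cite[\S4]{wz}. Their argument gives the
case of Claim 2 in which $Q$ is itself a right factor of $P$. The statement
of Claim 2 also follows from the theorems of L\"uroth and Engstrom (see
\cite[Corollary 2.9]{zm}), so our contribution is the direct proof. Claim 1
and the two families of examples are taken from \cite{p1}.

We need two basic facts about a nonconstant polynomial $F$. First,
$[\C(z):\C(F)]=\deg F$. Second, a polynomial lying in $\C(F)$ is a
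polynomial in $F$, because $F$ takes every complex value, so that a finite
pole of $A$ gives a finite pole of $A(F)$. Thus a nonconstant polynomial
$P\in\C(B)\cap\C(D)$ has the form $P=A(B)=G(D)$ with nonconstant polynomials
$A,G$. By the degree of a rational function we always mean the degree of its
numerator minus that of its denominator, with $\deg 0=-\infty$.

\begin{claim}
If $P=A(B)=G(D)$, $B(a)=B(b)$ and $D(a)=D(b)$, then $m_i(P,B+D,a,b)=0$ for
all $i$.
\end{claim}

\begin{proof}
The form $P^i\,d(B+D)=A(B)^i\,dB+G(D)^i\,dD$ has a primitive which is a
polynomial in $B$ plus a polynomial in $D$. It takes equal values at $a$
and $b$.
\end{proof}

\begin{claim}
Let $D,Q$ be polynomials of the same degree $d\geq1$, and let $P=G(D)$,
where $G$ is a polynomial of degree $k\geq1$. Then $D\in\C(P,Q)$.
\end{claim}

\begin{proof}
Put $K=\C(P,Q)$ and $r=[\C(z):K]$. For a nonconstant polynomial $F\in K$,
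the number $r$ divides $[\C(z):\C(F)]=\deg F$. Every element of $K$ is a
quotient of two polynomials lying in $K$. Hence {\it the degree of every
nonzero element of $K$ is divisible by $r$}.

As $1,z,\dots,z^{r-1}$ is a basis of $\C(z)$ over $K$, we can write
\[
D=U+E,\qquad E=u_1z+\dots+u_{r-1}z^{r-1},\qquad U,u_j\in K .
\]
Suppose $E\neq0$. The nonzero terms among $U,u_1z,\dots,u_{r-1}z^{r-1}$ have
distinct degrees modulo $r$, so $r\nmid\deg E$ and $d=\max(\deg U,\deg E)$.
But $r$ divides $\deg Q=d$, and therefore $\deg E<\deg U=d$. In Taylor's
formula
\[
P-G(U)=G(U+E)-G(U)=\sum_{j=1}^{k}\frac{G^{(j)}(U)}{j!}\,E^j
\]
the $j$th term has degree $(k-j)d+j\deg E$, which strictly decreases with
$j$. So the element $P-G(U)$ of $K$ has degree $(k-1)d+\deg E$, which is not
divisible by $r$. This contradiction shows that $D=U\in K$.
\end{proof}

\begin{claim}
If $P=A(B)=G(D)$ and $Q=B+D$ are nonconstant, then $\C(P,Q)=\C(B,D)$.
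\end{claim}

\begin{proof}
By symmetry let $\deg B\leq\deg D$. Then $\deg Q=\deg D$. This is clear if
the inequality is strict. Otherwise Claim 2, with $B$ in the role of $Q$,
gives $D\in\C(P,B)=\C(B)$, so $Q$ is a nonconstant polynomial in $B$ and its
degree cannot drop below $\deg B=\deg D$. Now Claim 2 shows that $\C(P,Q)$
contains $D$, hence also $B=Q-D$. The opposite inclusion is obvious.
\end{proof}

\begin{proof}[Proof of the Theorem]
Clearly $P(a)=P(b)$ and $Q(a)=Q(b)$, and the moments vanish by Claim 1. If
$Q$ were constant, then $\C(B)=\C(B,D)=\C(z)$ and $\deg B=1$, contrary to
$B(a)=B(b)$. So Claim 3 applies and gives $\C(P,Q)=\C(z)$.
\end{proof}

Claim 2 of \cite{p1} is the case $\C(B,D)=\C(z)$ of our Claim 3. The proviso
that $Q$ be nonconstant is tacit there; it is needed, as $B=z$, $D=-z$,
$P=z^2$ shows.

It remains to exhibit polynomials to which the Theorem applies. The
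condition $\C(B,D)=\C(z)$ holds whenever $\deg B$ and $\deg D$ are coprime,
since $[\C(z):\C(B,D)]$ divides both. In each of the following two families
the degrees are coprime, and $P$ may be any nonconstant polynomial in $P_0$.

\smallskip
(i) Let $m\geq2$ and $n\geq1$ be coprime, and let $R\neq 0$ be a polynomial
with a root $\zeta\neq0$. Take
\[
B=z^m,\qquad D=z^nR(z^m),\qquad P_0=B^nR(B)^m=D^m,
\]
and let $a,b$ be distinct $m$th roots of $\zeta$. At both points $B=\zeta$
and $D=0$.

\smallskip
(ii) Let $m,n\geq2$ be coprime, and normalize the Chebyshev polynomials by
$T_l(z+z^{-1})=z^l+z^{-l}$. Take
\[
B=T_n,\qquad D=T_m,\qquad P_0=T_{nm}=T_m(B)=T_n(D),
\]
and $a=\alpha+\alpha^{-1}$, $b=\beta+\beta^{-1}$, where
$(\alpha/\beta)^m=(\alpha\beta)^n=1$ and $\alpha\neq\beta^{\pm1}$. For
instance, $\alpha$ and $\beta$ may be the numbers $\exp(\pi i/n\pm\pi i/m)$.
Then $a\neq b$, while $\alpha^n=\beta^{-n}$ gives $B(a)=B(b)$ and
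$\alpha^m=\beta^m$ gives $D(a)=D(b)$.

\smallskip
For these families the argument shrinks to one line, because $Q$ can play
the part of $U$. If $\deg B<\deg D=d$ are coprime and $\deg G=k$, then
$\C(P,Q)$ contains the two polynomials
\[
Q\qquad\text{and}\qquad G(Q)-P=G(D+B)-G(D)
\]
of coprime degrees $d$ and $(k-1)d+\deg B$, so it equals $\C(z)$. The case
$\deg D<\deg B$ is symmetric. For example, with $P=T_6=T_3^2-2$, $Q=T_2+T_3$
and $a,b=\pm\sqrt3$, the conjecture fails because $Q$ has degree $3$ and
$Q^2-2-P$ has degree $5$.

Finally, as observed in \cite{p1}, the pairs (i) and (ii) are essentially
the only ones. This is not used above, and here we quote the classical
classification of Engstrom and Ritt \cite{ri}, \cite[Corollary 2.18]{zm}
without simplifying it: if $A(B)=G(D)$ is nonconstant then, up to
interchanging $B,D$ and composing each on the left with a linear polynomial,
$(B,D)$ equals $(H^m,H^nR(H^m))$ or $(T_n(H),T_m(H))$ for some polynomials
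$H,R$ and coprime $m\geq 1$, $n\geq 0$. Under the hypotheses of the Theorem,
$H$ is linear and can be taken as the variable, and $\deg B,\deg D\geq2$. In
the first case $a\neq b$ and $a^m=b^m$ give $a\neq0$ and $a^n\neq b^n$, so
$D(a)=D(b)$ forces $R(a^m)=0$, as in (i).

\end{document}
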